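\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
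\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}

\begin{document}

\title[The congruence closure of Veech groups]{The congruence closure of non-arithmetic Veech groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Veech group of a non-arithmetic Teichm\"uller curve has infinite index in a
Hilbert modular group. We study the smallest congruence group which contains it.
In the stratum $\mathcal{H}(2)$ we show for every non-square discriminant $D>8$
that this group is the stabiliser of the spin structure. It thus has level $2$
and index $3$ or $6$. We furthermore show that for all non-arithmetic
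Teichm\"uller curves its level and its index are bounded in terms of the genus
alone.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{Veech surface} is a translation surface whose Veech group $\Gamma$ is a
lattice in $\SL_2(\RR)$. It generates a \emph{Teichm\"uller curve} in moduli
space. The traces of $\Gamma$ generate a number field $K$, and the surface is
called \emph{non-arithmetic} if $K\neq\QQ$. The group $\Gamma$ preserves the group
$\Lambda\subset\RR^2$ of absolute periods. Hence it lies in the Hilbert modular
group
\[
  G=\SL(\Lambda)=\{g\in\SL_2(\RR)\mid g\Lambda=\Lambda\}.
\]
In the non-arithmetic case $G$ is not discrete in $\SL_2(\RR)$, so $\Gamma$ has
infinite index in it.

Let $G(n)$ be the kernel of the action of $G$ on $\Lambda/n\Lambda$. The
\emph{congruence closure} of $\Gamma$ is $\Gamma^c=\bigcap_n\Gamma G(n)$. Following
Weitze-Schmith\"usen \cite{WS}, we call $e_\Gamma=[G:\Gamma^c]$ the \emph{level
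index}. She studied it for origamis, where $G=\SL_2(\ZZ)$, and proved that it is
$1$ or $3$ in the stratum $\mathcal{H}(2)$. For a single non-arithmetic Veech
group, strong approximation shows that $e_\Gamma$ is finite. It does not identify
$\Gamma^c$, and it gives no bound along an infinite family of Teichm\"uller curves.

In this article we identify $\Gamma^c$ in $\mathcal{H}(2)$ and prove such a bound in
every genus. The starting point is the key idea of \cite{WS}. By the Chinese
remainder theorem a parabolic element splits into its components at the different
primes, so that each prime can be treated with cusps chosen for that prime.
In Section~\ref{sec-closure} we turn this into a criterion. Let $\OO$ be the order
$\{x\in K\mid x\Lambda\subseteq\Lambda\}$, and let $\fg$ be the group of $\OO$-linear
endomorphisms of $\Lambda$ with trace zero over $K$.

\begin{theorem}[Proof in Section~\ref{sec-closure}]\label{thm-criterion}
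Suppose that $K$ is quadratic. Let $m$ be a multiple of all primes below $10^5$
such that
\begin{itemize}
\item[i)] the matrices $P-1$ with $P\in\Gamma$ unipotent span a subgroup of $\fg$
whose index divides $m$, and
\item[ii)] $\Lambda\otimes\ZZ_p$ is a free $\OO\otimes\ZZ_p$-module for all primes
$p\nmid m$.
\end{itemize}
Then $\Gamma^c$ contains $G(m^3)$.
\end{theorem}

We then turn to $\mathcal{H}(2)$. Here $\OO$ is a real quadratic order, and its
discriminant $D$ is called the discriminant of the surface. One has
$G\cong\SL_2(\OO)$. The Veech group lies in the subgroup $\Theta$ of $G$ which
preserves the spin structure of the surface. We show that this is the only
congruence condition.

\begin{theorem}[Proof in Section~\ref{sec-L}]\label{thm-two}
Let $\Gamma$ be the Veech group of a Veech surface in $\mathcal{H}(2)$ of non-square
discriminant $D>8$. Then $\Gamma^c=\Theta$. In particular:
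\begin{itemize}
\item[i)] $\Gamma$ surjects onto $\SL_2(\OO/n\OO)$ for every odd $n$.
\item[ii)] The level index is $3$ if $D\equiv1 \bmod 8$, and it is $6$ otherwise.
\end{itemize}
\end{theorem}

The omitted discriminants $5$ and $8$ belong to the regular pentagon and octagon.
For $D=5$ the conclusion is false, since the image modulo $3$ is a proper subgroup
of $\SL_2(\FF_9)$, see \cite{LLT}.

Theorem~\ref{thm-two} applies to the \emph{twisted Teichm\"uller curves} of Wei\ss\
\cite{We}. The curve $\HH/\Gamma$ maps to the Hilbert modular surface $X_D$ of $G$.
Translating a lift of it by a matrix $M\in\GL_2(K)$ of totally positive determinant
gives a new curve in $X_D$. This curve is parametrised by
\[
  C_M=\HH/(\Gamma\cap M^{-1}GM).
\]
Wei\ss\ computed the volume of $C_M$ for fundamental discriminants, under
hypotheses on the class number, on the shape of $M$ or on the primes dividing
$\det M$. We obtain a formula without such hypotheses. Here $\chi$ denotes the
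orbifold Euler characteristic.

\begin{cor}\label{cor-twist}
For every non-square discriminant $D>8$ and every $M$ as above,
\[
  \chi(C_M)=-\tfrac34\,[G:\Theta\cap M^{-1}GM]\;\chi(X_D).
\]
If $M\in\GL_2(\OO\otimes\ZZ_2)$, then
$\chi(C_M)=[G:G\cap M^{-1}GM]\;\chi(\HH/\Gamma)$.
\end{cor}

The corollary concerns $C_M$ itself. We do not determine the degree of the map from
$C_M$ onto its image in $X_D$.

In higher genus the Teichm\"uller curves are not classified. The criterion from
Theorem~\ref{thm-criterion} can nevertheless be verified uniformly. This gives an
analogue for Teichm\"uller curves of the uniform open image statement which Serre
asked for in the case of elliptic curves over a number field.

\begin{theorem}[Proof in Section~\ref{sec-higher}]\label{thm-all}
For each $g\geq2$ there is an integer $m(g)$ such that $\Gamma^c$ contains $G(m(g))$
for every non-arithmetic Veech surface of genus $g$.
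\end{theorem}

\begin{cor}
The level indices of all non-arithmetic Veech surfaces of genus $g$ are bounded by
a constant. Each of their Veech groups surjects onto $G/G(n)$ for all $n$ prime to
$m(g)$.
\end{cor}

Our proof does not give a value for $m(g)$. The hypothesis $K\neq\QQ$ is needed
already in genus $2$. Indeed, take a double cover of a torus branched over two
points whose difference has order $n$. Its Veech group fixes this difference up to
sign, so its level index tends to infinity with $n$.

\medskip
\noindent\emph{Remark:} The closest earlier results are those of \cite{WS} and
\cite{We}, and the determination of the image of $\Gamma$ modulo $2$ in
$\mathcal{H}(2)$ by Guti\'errez-Romo and Pardo \cite{GP}, which we use. The idea of
comparing several $L$-shaped surfaces in one orbit is taken from
\cite[Section 4]{WS}. Wei\ss\ independently used a similar approach over quadratic
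orders. The lifting and counting arguments in Section~\ref{sec-closure} are
standard in the theory of strong approximation, compare \cite{No}. The new
ingredient for Theorem~\ref{thm-all} is Proposition~\ref{prop-nu}. It attaches to a
single cylinder a parabolic element which depends polynomially on the real
multiplication.

\section{Preliminaries}

We collect the facts on Veech groups which we need and fix our notation.

\subsection{Veech groups and periods}\label{sub-periods}
The following can be found in \cite{KS} and \cite{Mc1}. The trace of any hyperbolic
element of $\Gamma$ generates $K$. Multiplication by scalars makes
$\Lambda\otimes\QQ$ a $K$-vector space of dimension $2$. If $f$ is an affine
homeomorphism with derivative $g$, then $f_*+f_*^{-1}$ is self-adjoint for the
intersection form on homology, and it multiplies periods by $\tr g$. All objects
defined in the introduction depend, up to conjugation, only on the
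$\GL_2^+(\RR)$-orbit of the surface.

\subsection{Parabolic elements in the Veech group}\label{sub-parabolic}
We write
\[
  T_x=\bpm1&x\\0&1\epm,\quad T'_y=\bpm1&0\\y&1\epm,\quad
  \se=\bpm0&1\\0&0\epm,\quad \sff=\bpm0&0\\1&0\epm,\quad \sh=[\se,\sff].
\]
The \emph{modulus} of a cylinder is its height divided by its circumference. If a
Veech surface has a horizontal cylinder, then it is a union of horizontal
cylinders with commensurable moduli \cite{Ve}. If $s$ times each of these moduli is
an integer, then $T_s$ is the derivative of a multitwist and lies in $\Gamma$.

\subsection{Congruence groups}
For a prime $p$ put $\OO_p=\OO\otimes\ZZ_p$ and $\fg_p=\fg\otimes\ZZ_p$. Let $G_p$ be
the group of $\OO_p$-linear automorphisms of $\Lambda\otimes\ZZ_p$ of determinant
$1$, and let $G_p(p^k)$ be its subgroup of level $p^k$. The group $G$ is dense in
$\widehat G=\prod_pG_p$. If $\widehat\Gamma$ denotes the closure of $\Gamma$ in
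$\widehat G$, then $\Gamma^c=G\cap\widehat\Gamma$. We regard $G_p$ as a subgroup of
$\widehat G$ and put
\[
  \Gamma_p=\widehat\Gamma\cap G_p .
\]

Every Veech group contains, in a suitable $K$-basis, matrices $T_1$ and $T'_\mu$ with
$\mu>0$. Their product is hyperbolic of trace $2+\mu$, so $\mu$ generates $K$. Hence
$\se$ and $\mu\sff$ generate $\fsl_2(K)$ as a Lie algebra over $\QQ$, and $\Gamma$ is
Zariski dense in $\mathrm{Res}_{K/\QQ}\SL_2$. The strong approximation theorem
\cite{Wf}, \cite{No} now gives the following.

\begin{quoted}[Weisfeiler, Nori]\label{thm-strong}
For each Veech surface, $\widehat\Gamma$ is open in $\widehat G$.
\end{quoted}

\section{The congruence closure}\label{sec-closure}

We begin with the observation from \cite[Proposition 3.8]{WS}, in the form in which
we use it.

\begin{lemma}\label{lem-crt}
If $1+n\in\Gamma$ is unipotent, then $\Gamma_p$ contains $1+\ZZ_pn$ for each prime $p$.
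\end{lemma}

\begin{proof}
We have $n^2=0$ and thus $(1+n)^j=1+jn$. Let $t\in\ZZ_p$, let $N$ be a power of $p$
and let $N'$ be prime to $p$. There is an integer $j$ with $j\equiv t \bmod N$ and
$j\equiv0\bmod N'$. As $N$ and $N'$ become more and more divisible, $1+jn$ converges
to the element with component $1+tn$ at $p$ and component $1$ elsewhere.
\end{proof}

\begin{lemma}\label{lem-lift}
Let $n_1,\dots,n_r\in\fg_p$ satisfy $n_i^2=0$ and $1+\ZZ_pn_i\subseteq\Gamma_p$.
Suppose that their $\ZZ_p$-span contains $p^v\fg_p$. Let $k\geq2v+1$, and let
$k\geq2$ if $p=2$. Then $\Gamma_p$ contains $G_p(p^k)$.
\end{lemma}

\begin{proof}
Let $g\in G_p(p^j)$ with $j\geq k$. Then $\log g\in p^j\fg_p$ and
$g\equiv1+\log g\bmod p^{j+1}$. Write $\log g=\sum t_in_i$ with $t_i\in p^{j-v}\ZZ_p$.
Since $2(j-v)\geq j+1$, we have $g\equiv\prod(1+t_in_i)\bmod p^{j+1}$. Thus
$G_p(p^j)\subseteq\Gamma_pG_p(p^{j+1})$ for all $j\geq k$. The claim follows because
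$\Gamma_p$ is closed.
\end{proof}

\begin{lemma}\label{lem-ideal}
Let $R$ be a commutative algebra over a field of characteristic different from $2$.
Every subspace of $\fsl_2(R)$ which is invariant under conjugation by $\SL_2(R)$ has
the form $I\,\fsl_2(R)$ for an ideal $I$ of $R$.
\end{lemma}

\begin{proof}
We have $\Ad(T_r)z-\Ad(T_{-r})z=2r[\se,z]$ for $r\in R$, and similarly for $\sff$. So
the subspace is stable under $z\mapsto r[\se,z]$ and $z\mapsto r[\sff,z]$. For
$z=a\se+b\sh+c\sff$ we have
\[
  [\se,[\se,z]]=-2c\se,\qquad [\sff,[\sff,z]]=-2a\sff,\qquad [\sff,z]=-a\sh+2b\sff .
\]
Further brackets show that with $z$ the subspace contains $(a,b,c)\,\fsl_2(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-criterion}]
Choose finitely many unipotent elements $1+n_i\in\Gamma$ such that the span of the
$n_i$ has index dividing $m$ in $\fg$. By Lemmas~\ref{lem-crt} and~\ref{lem-lift},
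the group $\Gamma_p$ contains $G_p(p^{3v})$ if $p^v$ exactly divides $m$ and $v\geq1$.
It contains $G_p(p)$ if $p\nmid m$. It remains to show for $p\nmid m$ that $\Gamma_p$
surjects onto $G_p/G_p(p)\cong\SL_2(\OO/p\OO)$.

We may assume that $n_1,\dots,n_6$ form a basis of $\fg/p\fg$. Consider
\[
  \varphi\colon\FF_p^6\to\End(\Lambda/p\Lambda),\qquad
  (t_1,\dots,t_6)\mapsto(1+t_1n_1)\cdots(1+t_6n_6).
\]
Its values lie in the image of $\Gamma_p$. It has degree at most $6$, and its
differential at $0$ is injective. So there are six coordinates of $\varphi$ whose
Jacobian determinant $J$ is a non-zero polynomial, of degree at most $30$. At least
$p^6-30p^5\geq p^6/2$ points satisfy $J\neq0$. By B\'ezout's theorem each fibre of
$\varphi$ contains at most $6^6$ of them. Since $\SL_2(\OO/p\OO)$ has at most $p^6$
elements, the image of $\Gamma_p$ has index at most $2\cdot6^6<p$.

An element of order $p$ acts trivially on a set with fewer than $p$ elements. The
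group $\SL_2(\OO/p\OO)$ is generated by elementary matrices, which have order $p$.
Hence it acts trivially on the cosets, and the index is $1$.
\end{proof}

\section{The $L$-shaped surfaces}\label{sec-L}

In this section $D>8$ is a non-square discriminant and $\OO$ is the real quadratic
order of discriminant $D$. In genus $2$ the period map identifies the first
homology group of a non-arithmetic Veech surface with $\Lambda$.

\begin{definition}
Let $k$ be an integer with $k\equiv D+1\bmod 2$ and $(|k|+1)^2<D$. Put
\[
  x_k=\frac{1-k+\sqrt D}{2},\qquad y_k=\frac{1+k+\sqrt D}{2},\qquad \mu_k=x_ky_k .
\]
The surface $L_k$ is obtained from the polygon
$[0,x_k]\times[0,1]\,\cup\,[0,1]\times[0,y_k]$ by gluing opposite edges.
\end{definition}

The periods of $L_k$ form the group $\OO\oplus\OO$. The two basis vectors are the
periods of the core curves of the two cylinders of circumference $1$, and these
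cylinders are disjoint. With $b=(D-(k-1)^2)/4$ we have
\[
  x_k(y_k-1)=b,\qquad y_k(x_k-1)=b-k .
\]
By Section~\ref{sub-parabolic} the Veech group of $L_k$ therefore contains $T_{x_k}$
and $T'_{y_k}$. It also contains $-1$. We note that
\begin{equation}\label{eq-mu}
\begin{gathered}
  \OO=\ZZ[x_k]=\ZZ[\mu_k],\qquad \mu_k-\mu_{j}=\frac{j^2-k^2}{4},\\
  \Nm\mu_k=b(b-k),\qquad \Tr\mu_k=\frac{D+1-k^2}{2}.
\end{gathered}
\end{equation}

Up to a horizontal scaling, $L_k$ is McMullen's prototype $(0,b,1,k-1)$. His
classification \cite{Mc2} takes the following form.

\begin{quoted}[McMullen]\label{thm-mcm}
Each Veech surface in $\mathcal{H}(2)$ of discriminant $D$ lies in the
$\GL_2^+(\RR)$-orbit of some $L_k$. The surfaces $L_k$ and $L_j$ lie in the same orbit
if and only if $D\not\equiv1\bmod8$ or $k\equiv j\bmod4$.
\end{quoted}

Thus each $L_k$ in the orbit provides an $\OO$-basis of $\Lambda$ in which $\Gamma$
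contains $T_{x_k}$ and $T'_{y_k}$. We need one more surface.

\begin{example}\label{ex-twelve}
Let $a=(\sqrt3-1)/2$. Glue opposite edges of the $L$-shaped polygon made of a unit
square and two arms of length $a$. The periods form the group
$a(\ZZ[\sqrt3]\oplus\ZZ[\sqrt3])$, so $D=12$. In both coordinate directions the inverse
moduli are $(1+\sqrt3)/2$ and $1+\sqrt3$. Hence the Veech group contains $T_x$ and
$T'_y$ with $x=y=1+\sqrt3$. The product $xy=4+2\sqrt3$ has norm $4$ and generates
$\OO/p\OO$ for all odd $p$. By symmetry the Veech group also contains the rotation
$S$ by $\pi/2$.
\end{example}

The \emph{spin structure} of a surface in $\mathcal{H}(2)$ is the quadratic form $q$ on
$\Lambda/2\Lambda$ which refines the intersection form and is defined by winding
numbers \cite{Jo}. It takes the value $1$ on core curves of cylinders and is
preserved by $\Gamma$. Recall that $\Theta$ is its stabiliser in $G$. The action on
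$\Lambda/2\Lambda$ is equivalent to the action on the six Weierstra\ss\ points, which
was determined in \cite{GP}.

\begin{quoted}[Guti\'errez-Romo/Pardo]\label{thm-gp}
The image of $\Gamma$ in $\SL_2(\OO/2\OO)$ is dihedral. It has order $8$ if $D$ is even,
order $10$ if $D\equiv5\bmod8$, and order $12$ if $D\equiv1\bmod8$.
\end{quoted}

In these three cases $\OO/2\OO$ is $\FF_2[\pi]$ with $\pi^2=0$, or $\FF_4$, or
$\FF_2\times\FF_2$. The group $\SL_2(\OO/2\OO)$ has order $48$, $60$ or $36$. If $D$ is
even, we write $\fm$ for the maximal ideal of $\OO_2$. One of $x_k$, $y_k$ is then
congruent to $\pi$ modulo $2$ and the other one to $1+\pi$. Replacing $k$ by $-k$
exchanges them.

\begin{lemma}\label{lem-theta}
We have $\Theta=\Gamma G(2)$. This group has index $3$ in $G$ if $D\equiv1\bmod8$, and
index $6$ otherwise.
\end{lemma}

\begin{proof}
In the basis given by $L_k$ we have $q(1,0)=q(0,1)=1$ and $q(1,1)=0$. Both $T_1$ and
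$T_1T'_1$ map $(0,1)$ to $(1,1)$, so they do not lie in $\Theta$. For odd $D$ the group
in Theorem~\ref{thm-gp} is a maximal subgroup, and the claim follows.

Let $D$ be even and choose $k$ such that $x_k\notin\fm$. If the image of $\Theta$ were
larger than that of $\Gamma$, it would have order $16$ or $24$. A subgroup of order
$24$ contains all elements of order $3$, in particular $T_1T'_1$. A subgroup of order
$16$ which contains $T_{x_k}$ consists of all matrices that are upper triangular
modulo $\fm$, so it contains $T_1$. Both cases are impossible.
\end{proof}

Table~\ref{table} lists the surfaces which we use. By Theorem~\ref{thm-mcm} the
surfaces in one row lie in the same orbit. The table covers all orbits with $D>8$,
except for one of the two orbits for each of $D=17$, $33$ and $41$. In the next two
propositions $\Gamma$ belongs to an orbit from the table.

\begin{table}[h]
\begin{tabular}{l|l}
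discriminant & surfaces\\ \hline
$D$ even, $D\geq20$ & $L_1$, $L_3$\\
$D\equiv5\bmod8$, $D\geq13$ & $L_0$, $L_2$\\
$D\equiv1\bmod8$, $D\geq33$ & $L_0$, $L_4$\\
$D\equiv1\bmod8$, $D\geq57$ & $L_2$, $L_6$\\
$D=17$ & $L_2$\\
$D=12$ & $L_1$, Example~\ref{ex-twelve}
\end{tabular}
\medskip
\caption{Representatives of the orbits in $\mathcal{H}(2)$.}\label{table}
\end{table}

\begin{proposition}\label{prop-odd}
For each odd prime $p$ we have $\Gamma_p=G_p$.
\end{proposition}

\begin{proof}
Put $R=\OO/p\OO$. Each surface in the table gives a pair $T_x,T'_y\in\Gamma$ for which
$\mu=xy$ generates $R$. We claim that for every maximal ideal of $R$, one of these
numbers $\mu$ lies outside of it. In the first four rows the two values of $\mu$ differ
by $2$, $1$, $4$ and $8$, by (\ref{eq-mu}). In the last two rows one value has norm $8$
and $4$, respectively. This proves the claim. Observe also that each row contains an
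$L_k$ with $3\nmid k$.

Let $F$ be the image of $\Gamma_p$ in $\SL_2(R)$. By Lemma~\ref{lem-crt} it contains
the reductions of all these parabolic elements.

\medskip\noindent
\textbf{First Step:} We show that $F=\SL_2(R)$.

a) Suppose that $R$ is a field. By Dickson's theorem \cite[Theorem 2.8.4]{Go}, the
matrices $T_x$ and $T'_y$ generate $\SL_2(R)$ unless $p=3$ and $\mu^2=-1$. In this
exceptional case $D\equiv2\bmod3$ and $\Tr\mu\equiv0\bmod 3$. By (\ref{eq-mu}) this does
not happen for $3\nmid k$.

b) Suppose that $R=\FF_p[\varepsilon]$ with $\varepsilon^2=0$. Choose a pair with
$\mu=\alpha+\beta\varepsilon$ and $\alpha\neq0$. We have $\beta\neq0$, since $\mu$
generates $R$. The pair generates $\SL_2(\FF_p)$ modulo $\varepsilon$. For $j=-2/\alpha$
the element $g=T_{jx}T'_y$ has trace $t=j\beta\varepsilon$. Thus $g^2=tg-1$, and
$g^4=1-2tg$ is a non-trivial element in the kernel of $\SL_2(R)\to\SL_2(\FF_p)$. This
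kernel is the irreducible $\SL_2(\FF_p)$-module $\fsl_2(\FF_p)$. Hence $F$ contains it.

c) Suppose that $R=\FF_p\times\FF_p$. By the claim above, $F$ surjects onto both
factors $\SL_2(\FF_p)$. If $F$ is a proper subgroup, then by Goursat's lemma it
identifies non-trivial quotients of the two factors.

For $p\geq5$ the two components of the elements of $F$ are then related by an
automorphism of $\mathrm{PSL}_2(\FF_p)$. Such an automorphism comes from
$\GL_2(\FF_p)$, so it preserves the square of the trace. Write $\mu=(\alpha,\beta)$. The
elements $T_{\pm x}T'_y$ give $(2\pm\alpha)^2=(2\pm\beta)^2$ for both signs. Hence
$\alpha=\beta$, which is impossible as $\mu$ generates $R$.

For $p=3$ each non-trivial quotient of $\SL_2(\FF_3)$ maps onto $\ZZ/3\ZZ$. So it
suffices to show that $F$ surjects onto the abelianisation of $\SL_2(R)$. This is the
additive group $R$, and $T_x$ and $T'_y$ map to $x$ and $-y$. For $3\nmid k$ the
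elements $x_k$ and $y_k=x_k+k$ span $R$.

\medskip\noindent
\textbf{Second Step:} Consider the matrices $P-1$, where $P$ runs through the
$\Gamma_p$-conjugates of our parabolic elements. By the First Step and
Lemma~\ref{lem-ideal}, their reductions span $I\,\fsl_2(R)$ for some ideal $I$. By the
claim above, $I$ lies in no maximal ideal. So these matrices span $\fg_p$, and
Lemma~\ref{lem-lift} gives $G_p(p)\subseteq\Gamma_p$.
\end{proof}

\begin{proposition}\label{prop-even}
The closure of $\Gamma$ in $G_2$ contains $G_2(2)$.
\end{proposition}

\begin{proof}
The map $1+2z\mapsto z\bmod2$ identifies $G_2(2)/G_2(4)$ with $\fsl_2(\OO/2\OO)$. Here
$\sh$ is the identity matrix. Let $\fk$ be the image of $\Gamma\cap G(2)$.

It suffices to show that $\fk=\fsl_2(\OO/2\OO)$. Indeed, squares of elements with
classes $a\se$ and $a\sff$ have the classes $a\se$ and $a\sff$ in $G_2(4)/G_2(8)$. The
commutator of elements with classes $a\se$ and $\sff$ has the class $a\sh$. For $j\geq2$,
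squaring maps $G_2(2^j)/G_2(2^{j+1})$ onto the next quotient. So $\Gamma\cap G(2)$ is
then dense in $G_2(2)$.

Write $x=x_k$, $y=y_k$ and $\mu=\mu_k$. The elements $-1$, $T_x^2$ and $(T'_y)^2$ show that
$\fk$ contains $\sh$, $x\se$ and $y\sff$. Moreover $\fk$ is invariant under $\Gamma$, and
modulo $2$
\begin{equation}\label{eq-ad}
\begin{aligned}
  \Ad(T_x)(c\sff)&=c\sff+cx\sh+cx^2\se,\\
  \Ad(T'_y)(a\se)&=a\se+ay\sh+ay^2\sff .
\end{aligned}
\end{equation}
We distinguish three cases.

\medskip
a) Suppose that $D\equiv5\bmod8$, and take $k=2$. Modulo $2$ we have $x=y\in\FF_4\setminus\FF_2$.
Let $g=T_xT'_y$ and $t=\tr g=2+\mu$. Then $t^2+t+1\equiv0\bmod2$, and $\tau=\Tr t$ is
odd. Since $b$ is odd, (\ref{eq-mu}) gives $\Nm\mu\equiv3$ and thus $\Nm t\equiv1\bmod4$.
From $t^2=\tau t-\Nm t$ we get $t^3\equiv-\tau\bmod4$. The Cayley--Hamilton theorem
gives
\[
  g^5=(t^2-t-1)(t^2+t-1)\,g-(t^3-2t)\equiv\tau+2t\pmod 4 .
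\]
So $\fk$ contains $t\sh$, and therefore $\FF_4\sh$. Since $x^3=1$ in $\FF_4$, it follows
from (\ref{eq-ad}) that $\fk$ contains $\se$ and $\sff$. Together with $x\se$ and $y\sff$
this gives everything.

\medskip
b) Suppose that $D$ is even, and take $k=\pm1$ such that $x\notin\fm$. After a diagonal
change of the $\OO_2$-basis, the two parabolic elements are $T_1$ and $T'_\mu$, where
$\mu\equiv\pi\bmod2$. Then $\fk$ contains $\sh$, $\se$ and $\pi\sff$, and by (\ref{eq-ad})
also $\pi\sh$ and $\pi\se$. These span the subgroup $\fk_0$ of index $2$ which consists of
the matrices with lower left entry in $\fm$. Assume that $\fk=\fk_0$.

Modulo $2$ the matrices $T_1$ and $T'_\mu$ generate a dihedral group of order $8$. By
Theorem~\ref{thm-gp} this is the whole image of $\Gamma$. Hence every $g\in\Gamma$ is
upper triangular and unipotent modulo $\fm$, and $\tr(gz)\in\fm$ for $z\in\fk_0$. It
follows that $\tr g$ modulo $2\fm$ depends only on $g$ modulo $2$.

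The dihedral group has two elements of order $4$, and they are inverse to each
other. For each $j$ the element $T_{x_j}T'_{y_j}$ has trace $2+\mu_j\equiv\pi$ modulo $2$, so
its reduction is one of them. For $D\geq20$ we obtain $\mu_1\equiv\mu_3\bmod2\fm$. This
contradicts $\mu_1-\mu_3=2$.

For $D=12$ we use the rotation $S$ from Example~\ref{ex-twelve}. It is non-trivial
modulo $\fm$. So modulo $2$ it is conjugate under $\Gamma$ to $T_1$ or to $T_1T'_\mu$, and
its trace is congruent to $2$ or $2+\mu$ modulo $2\fm$. This contradicts $\tr S=0$.

\medskip
c) Suppose that $D\equiv1\bmod8$. Then $\OO_2=\ZZ_2\times\ZZ_2$, and
$\Lambda/2\Lambda=V_1\oplus V_2$ is an orthogonal sum of two planes. The numbers $x$ and $y$
are congruent modulo $2$, and they are units in exactly one factor. We call it the
first one. Modulo $2$, the matrices $T_x$ and $T'_y$ generate $\SL_2(\FF_2)\times\{1\}$. By
Theorem~\ref{thm-gp} the image of $\Gamma$ is $\SL_2(\FF_2)\times\langle w\rangle$ for an
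involution $w$. In particular the order of the factors does not depend on $k$.

Since $q$ is invariant under $\SL_2(\FF_2)\times\{1\}$, it is $1$ on all non-zero vectors
of $V_1$. It is also $1$ on the two basis vectors of $\Lambda$. So it vanishes on their
components in $V_2$, and it is $1$ on the sum of these components. Thus $w$ exchanges
them.

By (\ref{eq-ad}), $\fk$ contains $\fsl_2(\FF_2)\times\{0\}$. Hence it also contains
$(0,\sh)$. The quotient by these elements is the plane spanned by $\se$ and $\sff$ in the
second factor, and $w$ exchanges $\se$ and $\sff$. Assume that $\fk$ is a proper subgroup.
Then its image in this plane lies in the fixed line of $w$.

Consider the elements of $\Gamma$ whose second component has the form
$1+2(a\se+a'\sh+c\sff)$ modulo $4$. On them $\psi=a+c\bmod2$ is a character. It does not
depend on $k$, because it is defined by the fixed line of $w$. By our assumption it
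vanishes on $\Gamma\cap G(2)$.

Let $P$ and $P'$ be any two of the parabolic elements given by the surfaces $L_k$ in
the orbit. Modulo $2$ they are involutions in $\SL_2(\FF_2)\times\{1\}$. So
$(PP')^3\in G(2)$, and $\psi(P)=\psi(P')$. On the other hand, $\psi(T_x)$ is half the
second component of $x$, taken modulo $2$, and similarly for $T'_y$. We have $y_2-x_2=2$
and $x_0-x_4=2$. Each relevant row of Table~\ref{table} contains $L_2$, or both $L_0$
and $L_4$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
For the orbits in Table~\ref{table}, Propositions~\ref{prop-odd} and~\ref{prop-even}
show that $\widehat\Gamma$ contains $G_2(2)\times\prod_{p\neq2}G_p$.

For each of $D=17$, $33$ and $41$ the two Teichm\"uller curves are Galois conjugate
\cite[Theorem 3.3]{BM}. The group $\widehat\Gamma$ is the image of the \'etale
fundamental group of the curve, acting on the Tate module of the family of
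Jacobians. Galois conjugation identifies these two actions and the two orders of
real multiplication. So the same inclusion holds for the three remaining orbits.

In all cases $\Gamma^c=\Gamma G(2)$, and Lemma~\ref{lem-theta} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-twist}]
Bainbridge \cite{Ba} proved that $\chi(\HH/\Gamma)=-\frac92\chi(X_D)$ if $D\not\equiv1\bmod8$,
and that $\chi(\HH/\Gamma)=-\frac94\chi(X_D)$ for each of the two curves if $D\equiv1\bmod8$.
In both cases $\chi(\HH/\Gamma)=-\frac34[G:\Theta]\,\chi(X_D)$.

The group $\Delta=\Theta\cap M^{-1}GM$ contains $-1$ and some $G(n)$. By
Theorem~\ref{thm-two} we have $\Gamma\Delta=\Theta$. Thus $[\Gamma:\Gamma\cap\Delta]=[\Theta:\Delta]$,
which gives the first formula. If $M\in\GL_2(\OO_2)$, then $G\cap M^{-1}GM$ has odd
level. As $\Theta$ has level $2$, it follows that $[\Theta:\Delta]=[G:G\cap M^{-1}GM]$.
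\end{proof}

\section{Higher genus}\label{sec-higher}

In higher genus we have no explicit representatives. We replace them by finitely
many cylinders which occur on almost all Veech surfaces in a given orbit closure.
The following is a part of \cite[Theorem 1.5]{EFW}.

\begin{quoted}[Eskin/Filip/Wright]\label{thm-efw}
In each genus, all but finitely many non-arithmetic Teichm\"uller curves have a
quadratic trace field and lie in one of finitely many affine invariant submanifolds
which are defined over $\QQ$, have rank $2$ and have complex dimension $4$.
\end{quoted}

We fix such a submanifold $\MM$. As usual we work on its normalisation and in
orbifold charts. For $(X,\omega)\in\MM$ let $\Sigma$ be the set of zeros of $\omega$, and let
$V\subseteq H^1(X,\Sigma;\RR)$ be the real tangent space of $\MM$. It has dimension $4$, is
defined over $\QQ$ and injects into $H^1(X;\RR)$. We use the following results.

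\begin{itemize}
\item The intersection form is non-degenerate on $V$ \cite{AEM}, and the monodromy
group of $\MM$ is Zariski dense in $\Sp(V)$ \cite[Corollary 1.7]{Fi}.
\item Every closed $\GL_2^+(\RR)$-invariant subset of $\MM$ is a finite union of affine
invariant submanifolds \cite[Theorem 2.2]{EMM}. By \cite{AEM} the proper ones have
complex dimension $2$, so they are closed orbits.
\item Call two parallel cylinders \emph{equivalent} if their core curves define
proportional linear forms on $V$. Let $\cC$ be an equivalence class, with heights $h_j$
and core curves $\gamma_j$. Then $\sigma_\cC=\sum h_j\gamma_j^*$ lies in $V$, where $\gamma_j^*$
denotes the intersection number with $\gamma_j$ \cite[Theorem 5.1]{Wr}.
\end{itemize}

Let $H$ be the image of $H_1(X;\ZZ)$ in the dual space $V^*$. It is a lattice of rank
$4$. We denote relative cycles and their images in $H_\QQ=H\otimes\QQ$ by the same
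letters. The space $H_\QQ$ carries the dual symplectic form $\langle\,,\rangle$. The
intersection product of $\sigma_\cC$ with $v\in V$ is $\pm\sum h_jv(\gamma_j)$. So with a
suitable choice of sign we have
\begin{equation}\label{eq-dual}
  \sigma_\cC(z)=\Big\langle z,\sum h_j\gamma_j\Big\rangle\qquad\text{for all } z\in H_\QQ .
\end{equation}
All these data are locally constant on $\MM$. We fix an integer $m_0\geq1$ such that
$m_0\langle z,z'\rangle\in\ZZ$ for all integral relative cycles $z$ and $z'$, and we put
$m_1=m_0\cdot m_0!$.

The next lemma is a simple case of the cylinder finiteness theorem of Mirzakhani and
Wright \cite{MW}.

\begin{lemma}\label{lem-cyl}
Let $\cC$ be an equivalence class of horizontal cylinders. Write $\gamma_j=r_j\gamma_0$
with $\gamma_0\in H$ primitive and $r_j\in\ZZ_{>0}$. Let $w$ be the period of $\gamma_0$, and put
$\kappa=\sum r_jh_j/w$. Then the modulus of each cylinder in $\cC$ is an integer multiple
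of $\kappa/m_1$.
\end{lemma}

\begin{proof}
Let $\delta_j$ be a saddle connection which crosses the $j$-th cylinder once from bottom
to top and stays inside it. By (\ref{eq-dual}) we have
$h_j=\sigma_\cC(\delta_j)=\kappa w\langle\delta_j,\gamma_0\rangle$. Hence the numbers
$\langle\delta_j,\gamma_0\rangle$ are positive, and $\sum r_j\langle\delta_j,\gamma_0\rangle=1$. They
lie in $\frac1{m_0}\ZZ$, so $r_j\leq m_0$. The modulus of the $j$-th cylinder is
$h_j/(r_jw)=\kappa\langle\delta_j,\gamma_0\rangle/r_j$.
\end{proof}

Let $\cA$ be the lattice of self-adjoint endomorphisms of $H$ with trace zero. For
$A\in\cA\otimes\CC$ the form $\langle Az,z'\rangle$ is alternating. The Pfaffian version of the
Cayley--Hamilton theorem shows that $A^2$ is the scalar $d(A)=\frac14\tr A^2$.

Suppose that $(X,\omega)\in\MM$ is a Veech surface with quadratic trace field. Then $\Lambda$
has rank $4$, so the period map $H\to\Lambda$ is an isomorphism. The image of $V$ in
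$H^1(X;\RR)$ is the smallest rational subspace which contains $\operatorname{Re}\omega$ and
$\operatorname{Im}\omega$. It is therefore invariant under affine homeomorphisms. By
Section~\ref{sub-periods}, $K$ acts on $H_\QQ$ by self-adjoint endomorphisms. Hence there
is a primitive vector $A_X\in\cA$ with $K=\QQ[A_X]$, which is unique up to sign.

\begin{definition}
For a vector $v$ let $[v]$ be the endomorphism $z\mapsto\langle z,v\rangle v$. Given $A$ and
vectors $\gamma$, $\delta$ with $\langle\delta,\gamma\rangle\neq0$, we put
\[
  a=\frac{\langle\delta,A\gamma\rangle}{\langle\delta,\gamma\rangle},\qquad \gamma'=A\gamma-a\gamma,\qquad
  \nu_{\gamma,\delta}(A)=(d(A)-a^2)\,[\gamma]+[\gamma'].
\]
\end{definition}

Thus $\nu_{\gamma,\delta}$ is a homogeneous quadratic polynomial in $A$. The vector $\gamma'$ is
orthogonal to $\gamma$ and to $\delta$. We have $A\gamma=a\gamma+\gamma'$ and
$A\gamma'=(d(A)-a^2)\gamma-a\gamma'$. For scalars $s$ and $t$ it follows that the commutator of $A$
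with $s[\gamma]+t[\gamma']$ is
\begin{equation}\label{eq-comm}
  z\mapsto\big(s-t(d(A)-a^2)\big)\big(\langle z,\gamma\rangle\gamma'-\langle z,\gamma'\rangle\gamma\big).
\end{equation}
In particular $\nu_{\gamma,\delta}(A)$ commutes with $A$.

We call $(\gamma,\delta)$ a \emph{cylinder pair} on $X$ if $\gamma$ is the class of the core curve
of a cylinder, and $\delta$ is the class of a saddle connection which crosses this cylinder
once and stays inside it. The proof of Lemma~\ref{lem-cyl} shows that then
$\langle\delta,\gamma\rangle\neq0$.

\begin{proposition}\label{prop-nu}
For $\gamma\in H$ and $\delta\in H_\QQ$ with $\langle\delta,\gamma\rangle\neq0$ there is an integer $c\geq1$
with the following property. Let $X\in\MM$ be a Veech surface with quadratic trace field
on which $(\gamma,\delta)$ is a cylinder pair. Then $1+c\,\nu_{\gamma,\delta}(A_X)$ is a unipotent
element of its Veech group.
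\end{proposition}

\begin{proof}
Choose $c_0\geq1$ such that $c_0(d(A)-a^2)\in\ZZ$ and $c_0\gamma'\in H$ for all $A\in\cA$. This
is possible since both are polynomials in $A$ with rational coefficients. We show that
$c=m_1c_0^2$ has the required property.

Let $A=A_X$. We may assume that the given cylinder is horizontal. Then $X$ is a union
of horizontal cylinders. Let $\cC$ be the class of the given one. The vectors in $H_\QQ$
with horizontal period form the space $K\gamma=\QQ\gamma\oplus\QQ\gamma'$. If $\cC'$ is another class of
horizontal cylinders, then $\sigma_{\cC'}(\delta)=0$. By (\ref{eq-dual}) its core curves are
orthogonal to $\delta$, so they are multiples of $\gamma'$. Hence there is at most one such
class $\cC'$.

Let $\gamma_0,\kappa$ and $\gamma_0',\kappa'$ belong to $\cC$ and $\cC'$ as in Lemma~\ref{lem-cyl}. If
$\cC'$ does not exist, we omit its terms. We have $\operatorname{Im}\omega=\sigma_\cC+\sigma_{\cC'}$.
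Comparing periods and using (\ref{eq-dual}), we see that a multitwist with derivative
$T_s$ acts on $H$ as
\[
  1+s\kappa\,[\gamma_0]+s\kappa'\,[\gamma_0'].
\]
This map commutes with $A$. By (\ref{eq-comm}) the class $\cC'$ must exist, and
$\kappa[\gamma_0]+\kappa'[\gamma'_0]$ is proportional to $\nu_{\gamma,\delta}(A)$.

The moduli are commensurable, so $\kappa/\kappa'=k/k'$ with relatively prime integers $k$ and
$k'$. Choose $s$ with $s\kappa=m_1k$ and $s\kappa'=m_1k'$. By Lemma~\ref{lem-cyl}, $T_s$ is the
derivative of a multitwist. Thus $\Gamma$ contains the unipotent element $1+m_1n$, where
$n=k[\gamma_0]+k'[\gamma_0']$.

By the choice of $c_0$, the endomorphism $c_0^2\,\nu_{\gamma,\delta}(A)$ is an integral linear
combination of $[\gamma_0]$ and $[\gamma_0']$. It is proportional to $n$, and $\gcd(k,k')=1$. So it
equals $jn$ for an integer $j$. Hence $1+c\,\nu_{\gamma,\delta}(A)=(1+m_1n)^j$ lies in $\Gamma$.
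\end{proof}

We next show that these elements span enough, for all $A$ at the same time.

\begin{lemma}\label{lem-span}
Let $A\in\cA\otimes\CC$ be non-zero. The endomorphisms $\nu_{\gamma,\delta}(A)$ with
$\gamma,\delta\in H\otimes\CC$ and $\langle\delta,\gamma\rangle\neq0$ span a space of dimension $6$.
\end{lemma}

\begin{proof}
Put $R=\CC[A]$. If $d(A)\neq0$, the two eigenspaces of $A$ are symplectic planes. If
$d(A)=0$, the rank of $A$ is even and therefore equal to $2$. In both cases $H\otimes\CC$ is
a free $R$-module of rank $2$. The centraliser of $A$ in the symplectic group is
$\SL_2(R)$, with Lie algebra $\fsl_2(R)$.

Our space lies in $\fsl_2(R)$ and is invariant under $\SL_2(R)$. By Lemma~\ref{lem-ideal}
it equals $I\,\fsl_2(R)$ for an ideal $I$. Let $\gamma$ be part of an $R$-basis. Since $\gamma$
and $A\gamma$ are linearly independent, we can choose $\delta$ with $a^2\neq d(A)$. Then the image
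of $\nu_{\gamma,\delta}(A)$ contains $\gamma$. This forces $I=R$.
\end{proof}

\begin{proposition}\label{prop-finite}
There are a non-empty open set $U$ in a chart of $\MM$ and pairs
$(\gamma_1,\delta_1),\dots,(\gamma_r,\delta_r)$ which are cylinder pairs on all surfaces in $U$, with the
following property. For each non-zero $A\in\cA\otimes\CC$, the endomorphisms
$\nu_{\gamma_i,\delta_i}(A)$ span a space of dimension $6$.
\end{proposition}

\begin{proof}
Call a pair \emph{stable} at $X$ if it is a cylinder pair on all surfaces near $X$ in
$\MM$. Let $W(X)$ be the span of the polynomials $\nu_{\gamma,\delta}$ for all stable pairs. It is
a subspace of the finite-dimensional space of quadratic maps from $\cA\otimes\RR$ to
$\End(H\otimes\RR)$.

Every translation surface has a cylinder \cite{Ma}. Outside of countably many real
hypersurfaces in $\MM$, parallel saddle connections stay parallel under small
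deformations in $\MM$. There each cylinder persists together with its boundary. So
stable pairs exist at some point.

The spaces $W(X)$ are constant along $\GL_2^+(\RR)$-orbits, and $W(X')\supseteq W(X)$ for $X'$
near $X$. Hence the set $\MM^\circ$ on which their dimension is maximal is open and
invariant, and $W$ is locally constant on it. Its complement is a finite union of closed
orbits, so it has real codimension at least $4$. Therefore $\MM^\circ$ has the same
monodromy group as $\MM$. For $X\in\MM^\circ$ it follows that $W(X)$ is invariant under this
group, and thus under its Zariski closure.

The symplectic group acts transitively on the pairs $(\gamma,\delta)$ with a given non-zero
value of $\langle\delta,\gamma\rangle$, and $\nu_{\gamma,\delta}$ does not change if we rescale $\delta$. So
$W(X)\otimes\CC$ contains all the polynomials $\nu_{\gamma,\delta}$. Now choose finitely many stable
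pairs whose polynomials span $W(X)$, and a small neighbourhood $U$ of $X$. The claim
follows from Lemma~\ref{lem-span}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
By Theorem~\ref{thm-strong} we may ignore finitely many Teichm\"uller curves. By
Theorem~\ref{thm-efw} it then suffices to consider the Veech surfaces with quadratic
trace field in one submanifold $\MM$ as above. Let $U$ and $(\gamma_i,\delta_i)$ be as in
Proposition~\ref{prop-finite}. The complement of $\GL_2^+(\RR)\cdot U$ in $\MM$ is a finite
union of closed orbits. So we may assume that $X\in U$. We verify the hypotheses of
Theorem~\ref{thm-criterion} with a number $m$ that does not depend on $X$.

\medskip
i) By Proposition~\ref{prop-nu} there is an integer $c\geq1$, independent of $X$, such that
the polynomials $n_i=c\,\nu_{\gamma_i,\delta_i}$ have integral coefficients and $1+n_i(A_X)$ is a
unipotent element of $\Gamma$ for all $i$. Consider the matrix whose rows are the
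coordinates of the $n_i(A)$ in $\End(H)$. Its $6\times6$ minors are homogeneous polynomials
in $A$. By Proposition~\ref{prop-finite} their only common complex zero is $A=0$.

By Hilbert's Nullstellensatz there are integers $m_2,N\geq1$ such that $m_2$ times the
$N$-th power of each coordinate of $A$ lies in the ideal which these minors generate
over $\ZZ$. Since $A_X$ is primitive, the greatest common divisor of the minors at $A_X$
divides $m_2$. The $n_i(A_X)$ lie in $\fg$, which is a direct summand of $\End(H)$ of rank
$6$. So this greatest common divisor is the index of their span in $\fg$.

\medskip
ii) Let $m_3$ be an even integer such that $\langle\,,\rangle$ is unimodular on $H\otimes\ZZ_p$ for
all $p\nmid m_3$. For such a prime, $A_X$ is not a scalar modulo $p$, because it is
primitive and has trace zero. The argument at the beginning of the proof of
Lemma~\ref{lem-span} also works over $\overline{\FF}_p$. It shows that $H/pH$ is free over
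$\FF_p[A_X]$. By Nakayama's lemma, $H\otimes\ZZ_p$ is free over $\ZZ_p[A_X]$, and this ring is
therefore $\OO_p$.

\medskip
Let $m$ be the product of $m_2$, $m_3$ and all primes below $10^5$.
Theorem~\ref{thm-criterion} gives $G(m^3)\subseteq\Gamma^c$.
\end{proof}

\end{document}
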